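# Essential Singularity of the Level Statistics at the Classical Threshold in Two-Dimensional Quantum Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-size bounds on the level statistics of quantum site percolation on the square lattice near the classical threshold $p_c$, in every energy window. Below $p_c$ the mean gap ratio tends to zero rather than to the Poisson value. It lies between two powers of the system size $L$ whose exponents vanish at $p_c$. At $p_c$ it decays more slowly than any power, and the fraction of nondegenerate levels lies between two powers of $\ln L$. The crossover length $L_*$ satisfies $1/t\lesssim\ln L_*\le t^{-C}$, where $t=p_c-p$. The transition therefore has an essential singularity, but not of the Berezinskii–Kosterlitz–Thouless form inferred from numerical data. Below $p_c$, the participation entropy has no exponentially large length.

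***Introduction.—*** At most continuous phase transitions, the length that governs finite-size scaling diverges as a power of the distance $t$ from the critical point. The best-known exception is the Berezinskii–Kosterlitz–Thouless (BKT) transition [1], where it grows as $\exp(b/\sqrt t)$. Such a law is hard to establish numerically, since the length soon exceeds any sample size.

Two-dimensional localization is a natural place to look for it, because two is the marginal dimension of the scaling theory [2]. For the Anderson model with uniform site energies, a recent preprint obtains pure point spectrum at every disorder strength [3]. Less is known about the quantum percolation model (QPM), in which the disorder consists of missing sites. Oliveira, Pimentel de Lima, Pinheiro and dos Santos [4] computed its gap ratio and participation entropy. They reported a BKT transition at the classical threshold $p_c\approx0.593$, followed by a multifractal phase and, above $p_q\approx0.76$, a metal.

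The available rigorous results concern other quantities or other graphs. Finite clusters produce macroscopic degeneracies at a dense set of energies [5]. For bond percolation on the square lattice, the density of states has a continuous part exactly when $p>p_c$ [6]. On regular trees, absolutely continuous spectrum appears only strictly above $p_c$ [7]. Poisson statistics is known for Bernoulli site energies in one dimension [8]. We know of no earlier rigorous account of how the level statistics of the QPM depends on the system size near $p_c$.

In this work we give two-sided bounds on this dependence. They establish an exponentially diverging length at $p_c$ and exclude the BKT exponent $1/2$. The proof combines the singly connected ("red") bonds of near-critical clusters [9] with a spectral gap for transfer matrices. The latter idea goes back to Shubin, Vakilian and Wolff [10], and Becker and Oltman [7] applied it to dangling sites on trees. A combinatorial argument then produces consecutive levels with comparable gaps, without any assumption on the density of states.

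***Model and Method.—*** Each site of $\Lambda=\{1,\dots,L\}^2$ is occupied independently with probability $p$. The Hamiltonian $H$ is the adjacency matrix of the occupied sites; the sign of the hopping is immaterial on a bipartite lattice. Write $V=L^2$ and $t=|p-p_c|$. Fix any open interval $I\subset(-4,4)$, for instance the window $0.60\pm0.05$ of Ref. [4]. Constants $c,C>0$ depend only on $I$ and may change from line to line. Throughout, $t$ is small and $L$ is large.

Let $\epsilon_1\le\epsilon_2\le\cdots$ be the levels and $s_\alpha=\epsilon_{\alpha+1}-\epsilon_\alpha$. The gap ratio [11] is
$$r_\alpha=\frac{\min(s_{\alpha-1},s_\alpha)}{\max(s_{\alpha-1},s_\alpha)},$$
with $r_\alpha=0$ if either gap is zero or missing. Let $N_I$ be the expected number of levels in $I$. Then $cV\le N_I\le V$, because isolated copies of a fixed square with a level in $I$ have positive density. We study
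$$\langle r\rangle=\frac1{N_I}\,\mathbb E\sum_{\epsilon_\alpha\in I}r_\alpha,\qquad f=\frac1{N_I}\,\mathbb E\,\#\{\text{simple levels in }I\}.$$
The quantity $f$ and our lower bound on $\langle r\rangle$ do not depend on the convention for $0/0$.

The participation entropy of a normalized state is $S_q=(1-q)^{-1}\ln\sum_x|\psi(x)|^{2q}$, with $q>0$. We choose eigenstates cluster by cluster, by a rule depending only on the cluster's shape, and put $\mathcal S_L=V^{-1}\mathbb E\sum_{\epsilon_\alpha\in I}S_q(\psi_\alpha)$.

We use Kesten's near-critical theory [12], which covers this lattice; see also Ref. [13]. Vacant paths may take diagonal steps. Let $\mathcal C_0$ be the cluster of the origin in $\mathbb Z^2$, let $\theta(p)=\mathbb P(|\mathcal C_0|=\infty)$, and let $\xi$ be the classical characteristic length, with $\xi=\infty$ at $p_c$. Let $\pi(d,R)$ be the critical probability of four alternating arms between radii $d$ and $R$. Write $\pi(R)$ for a fixed inner radius, and $\kappa(R)=R^2\pi(R)$.

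- **(P1)** At scales $R\le\xi$, occupied and vacant crossings of rectangles of bounded aspect ratio have probability at least $c$.
- **(P2)** At these scales the four-arm probability at $p$ is comparable to $\pi(d,R)$. This remains true if the landing regions are prescribed and the arms are extended through corridors of size comparable to $R$. Moreover, $\pi(R)\asymp\pi(d)\pi(d,R)$ and $\pi(d,R)\ge c(d/R)^{2-c}$. In particular, $cR^c\le\kappa(R)\le R^2$.
- **(P3)** $\kappa(\xi)\asymp1/t$, and hence $t^{-c}\le\xi\le t^{-C}$.
- **(P4)** For $p\le p_c$, $\mathbb P(|\mathcal C_0|\ge n)\le Cn^{-c}$. For $p<p_c$, this probability is also at most $Ce^{-cn/\xi^2}$. For $p>p_c$, $\theta(p)\le Ct^c$.

Our basic local pattern is a *switch* at a site $u$. In coordinates relative to $u$, it consists of

- four occupied sites $(-1,0),(0,0),(1,0),(2,0)$;
- six vacant sites $(-1,1),(1,1),(0,2),(0,-1),(2,-1),(1,-2)$.

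The two sites $(0,1)$ and $(1,-1)$ are *optional*. When occupied, they are leaves on the two ends of the *central bond* from $(0,0)$ to $(1,0)$. We consider switches only at prescribed positions with disjoint patterns, namely $u\in6\mathbb Z^2$ unless stated otherwise. Erasing all optional sites gives the *skeleton*. Given the skeleton, the optional sites are independent and occupied with probability $p$.

***Results.—*** Our main result holds uniformly on both sides of the threshold.

**Theorem.** *There are $t_0,L_0,c,C>0$ such that, for $t\le t_0$ and $L\ge L_0$,*
$$L^{-Ct}(\ln L)^{-C}\le f\le C\,\mathbb P(|\mathcal C_0|\ge c\ln L)+L^{-1/2},\tag{1}$$
$$L^{-Ct}\exp[-(\ln L)^{1-c}]\le\langle r\rangle\le f.\tag{2}$$

With (P4), this gives three regimes.

- For $p<p_c$, both $f$ and $\langle r\rangle$ lie between $L^{-Ct-o(1)}$ and $CL^{-c/\xi^2}$.
- At $p_c$, $(\ln L)^{-C}\le f\le(\ln L)^{-c}$, and $\langle r\rangle$ tends to zero more slowly than any power of $L$.
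- For $p>p_c$, $\limsup_L\langle r\rangle\le C\theta(p)$. Just above $p_c$, this is far below the Poisson value $0.39$.

For $p<p_c$, let $L_*$ be the largest size at which $f\ge(\ln L)^{-C-1}$, with $C$ as in (1). It marks the end of the logarithmic critical behavior. The lower bound in (1) gives this inequality for all large $L\le e^{1/t}$. The upper bound forbids it once $\ln L>C\xi^2\ln\xi$. Thus, for small $t$,
$$\lfloor e^{1/t}\rfloor\le L_*\le\exp(C\xi^2\ln\xi)\le\exp(t^{-C}).\tag{3}$$
This excludes both a power law and the BKT law. The gap ratio gives the same conclusion. If $a$ is any limit point of $-\ln\langle r\rangle/\ln L$, the associated length $e^{1/a}$ lies between $e^{c/t}$ and $e^{C\xi^2}$.

The BKT fit of Ref. [4] was made for the derivative of the participation entropy. An elementary argument shows that, below $p_c$, this quantity converges already at sizes polynomial in $1/t$.

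**Proposition.** *For $p\le p_c$, $\mathcal S_L$ has a limit $\mathcal S_\infty\le C$, and $|\mathcal S_L-\mathcal S_\infty|\le CL^{-c}$. For $p<p_c$, $|\partial_p(\mathcal S_L-\mathcal S_\infty)|\le C\xi^6/L$. For $p>p_c$, $\limsup_L\mathcal S_L/\ln V\le\theta(p)$.*

*Proof.* For a finite cluster $\Gamma$, let $h(\Gamma)$ be the sum of $S_q$ over its states in $I$, divided by $|\Gamma|$. Then $0\le h(\Gamma)\le\ln|\Gamma|$. The quantity $\mathcal S_L$ is the average over $x\in\Lambda$ of $\mathbb E\,h$, evaluated on the cluster of $x$ in $\Lambda$.

Put $\mathcal S_\infty=\mathbb E\,h(\mathcal C_0)$. The clusters of $x$ in $\Lambda$ and in $\mathbb Z^2$ differ only if the latter reaches outside $\Lambda$. Hence
$$|\mathcal S_L-\mathcal S_\infty|\le\mathbb E\big[\ln|\mathcal C_0|\,\min(1,4|\mathcal C_0|/L)\big],$$
and (P4) gives the first claim. The probability of a given cluster $\Gamma$ has logarithmic $p$-derivative at most $C|\Gamma|$ in modulus. The difference of derivatives is therefore at most $C\,\mathbb E|\mathcal C_0|^3/L\le C\xi^6/L$. Finally, $\mathcal S_L\le\ln n+\mathbb P(|\mathcal C_0|>n)\ln V$ for every $n$. ∎

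The upper bounds in the Theorem are also elementary. Since $r_\alpha>0$ requires $\epsilon_\alpha$ to be simple, $\langle r\rangle\le f$. There are at most $8^n$ cluster shapes with at most $n$ sites. For $n=\lfloor\log_8L\rfloor$, they supply at most $nL$ distinct levels. The remaining levels are as numerous as the sites in larger clusters. This proves the upper bound in (1).

The rest of this section proves the lower bounds. We first find clusters with many switches in series. A *bridge* is a bond whose removal disconnects its cluster.

**Lemma 1.** *Let $R_0\le R\le\xi$, with $R_0$ a large constant, and let $m\ge1$. With probability at least $e^{-Cm}$, a $(2m+3)R\times3R$ rectangle contains a whole cluster with at least $cm\kappa(R)$ switches whose central bonds are bridges, all separating the same pair of sites.*

*Proof.* Divide the rectangle into a row of $2m+1$ squares of side $R$ and a surrounding frame of width $R$. Call the even-numbered squares active. In the central part of an active square, let $Y$ count the switches with the following four arms.

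- From the left end, an occupied path reaches the far side of the neighboring square on the left. It stays in these two squares and avoids the central bond. The same holds on the right.
- From $u+(1,1)$ and $u+(0,-1)$, vacant paths within the active square and the frame reach the top and the bottom of the rectangle, respectively.

By (P2), and by fixing the configuration in a bounded box around $u$, each position is counted with probability at least $c\pi(R)$. Two positions at distance $d$ are both counted with probability at most
$$C\pi(d)^2\pi(d,R)\le C\pi(R)^2(R/d)^{2-c}.$$
Thus $\mathbb EY\ge c\kappa$ and $\mathbb EY^2\le C\kappa^2$, so $\mathbb P(Y\ge c\kappa)\ge c$.

Require $Y\ge c\kappa$ in every active square, a vertical occupied crossing of every other square, and a vacant circuit around the frame. Given the active squares, all these events are increasing in the other squares and decreasing in the frame. The Harris inequality, the independence of the active squares and (P1) give total probability at least $e^{-Cm}$.

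The occupied paths now form one cluster, enclosed by the circuit. For each counted switch, form a closed curve from its two vacant arms, the segment joining their starting points, and an arc of the circuit. The central bond is the only occupied bond that crosses this curve, so it is a bridge. Its two ends are joined, without using it, to the vertical crossings of the first and last squares. ∎

We next attach a probe to such a cluster. Let $K=\lceil C_1\ln L\rceil$, with $C_1$ to be chosen large. Take $m=\lceil C\ln L/\kappa(R)\rceil$, so that Lemma 1 supplies $2K$ bridges. Seen from the leftmost site $y$ of the cluster (ties broken by height), at least $K$ of them lie on one path. Let $n=CmR^2$ bound the area of the rectangle. Some fixed position of $y$ then occurs with probability at least $e^{-Cm}/n$. We will always take $R\le(\ln L)^C$, so $c\ln L\le n\le(\ln L)^C$.

The probe occupies a rectangle $\Pi$ immediately to the left of the column of $y$. It consists of a fixed occupied square $W$ and a horizontal occupied line. The line runs from a corner $v$ of $W$, through its neighbor $v'$, to $y$. It carries $k\le n$ switches, one every six sites. All other sites of $\Pi$, except the optional ones, are vacant, and $|\Pi|\le Ck$. Outside $\Pi$ we consider only switches whose patterns lie to its right.

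Let $\mathcal A$ be the following event, defined in terms of the skeleton. The probe is present, the cluster of $y$ in $\mathbb Z^2\setminus\Pi$ lies in the rectangle of Lemma 1, and a path from $y$ passes through $K$ central bonds that are bridges. The condition outside $\Pi$ is independent of the condition inside, so
$$\mathbb P(\mathcal A)\ge n^{-1}e^{-C(m+k)}.\tag{4}$$
Select the $K$ bridges by a fixed rule. Together with the probe, they give $k+K$ switches in series.

Enclose the construction, with a margin, in a square *core* of side $C(mR+k)$. Surround the core by a frame of width $R$ to form a *cell*. By (P1) and the Harris inequality, the event $\mathcal O$ that this frame contains a vacant circuit around the core has probability at least $e^{-C(m+k)}$. The box $\Lambda$ contains $N_c\ge cV/n^2$ disjoint cells.

Fix a closed interval $I'\subset I$ of positive length that does not contain $0$. On $\mathcal A$, let $\mu$ be the average of the spectral measures at $v$ and $v'$. Draw a *marked level* $X$ from $\mu$, independently in each cell. If $W$ is large enough, then in every such configuration
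$$\mu(I')\ge c.\tag{5}$$

To see this, let $w$ be the side of $W$. Its eigenvectors are products of sines, so each eigenvalue has weight in $(0,4/w]$ at the corner. Choose an eigenvalue $E_0$ in the middle third of $I'$, and let $\phi$ be the normalized projection of $\delta_v$ on its eigenspace. Since $\|(H-E_0)\phi\|=|\phi(v)|\le2/\sqrt w$, at least half the spectral weight of $\phi$ lies in $I'$.

The vector $\phi$ is a fixed polynomial in $H_W$ applied to $\delta_v$. An eigenvector $\psi$ of $H$ with eigenvalue $\lambda$ obeys $H_W\psi=\lambda\psi-\psi(v')\delta_v$ on $W$. Induction on the degree of the polynomial gives $|\langle\phi,\psi\rangle|\le C(|\psi(v)|+|\psi(v')|)$, which proves (5).

To control the distribution of $X$, we use transfer matrices. Let $(x_j,y_j)$ be the $j$th selected central bond, oriented away from $W$, and let $(x_0,y_0)=(v,v')$. Let $\sigma_j,\sigma_j'\in\{0,1\}$ indicate the leaves on $x_j$ and $y_j$. Let $\Gamma_j$ be the part of the cluster between bonds $j-1$ and $j$, without the leaves on $y_{j-1}$ and $x_j$.

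With $g=(z-H_{\Gamma_j})^{-1}$, $x=x_j$ and $x'=y_{j-1}$, define
$$M_j=\frac1{g_{xx'}}\begin{pmatrix}1&-g_{xx}\\ g_{x'x'}&g_{xx'}^2-g_{xx}g_{x'x'}\end{pmatrix},\qquad U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
Both matrices have determinant one. An occupied leaf adds $1/z$ to the site energy of its neighbor. For a solution $\psi$ at energy $z$, put $\Psi_j=(\psi(x_j)+\sigma_j'\psi(y_j)/z,\ \psi(y_j))$, with $\sigma_0'=0$. Solving the equation on each $\Gamma_i$ gives
$$\Psi_0=T_j(z)\Psi_j,\qquad T_j=\prod_{i=1}^jM_i\,U(\sigma_i/z)^{\mathsf T}\,U(-\sigma_i'/z).\tag{6}$$

The cofactor $\Delta_j=g_{xx'}\det(z-H_{\Gamma_j})$ is an integer polynomial of degree less than $|\Gamma_j|$. It is nonzero, because its leading coefficient counts the shortest paths from $x$ to $x'$. By Cramer's rule and Jacobi's identity, the entries of $\Delta_jM_j$ are, up to sign, characteristic polynomials of subgraphs of $\Gamma_j$. Therefore, if $|z|\le5$ and $z$ is at distance at least $\delta\le1$ from the roots of $\Delta_j$,
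$$\|M_j(z)\|\le2(9/\delta)^{|\Gamma_j|}.\tag{7}$$

**Lemma 2.** *Condition on $\mathcal A$ and on all sites except the optional sites of the first $j$ switches. Let $E\in I'$ and $S\ge j\ge1$. Suppose that the disc $|z-E|\le e^{-S}$ contains neither $0$ nor a root of $\Delta_1\cdots\Delta_j$. Suppose also that $\|T_j\|\le e^S$ on this disc for all values of the optional sites. Then*
$$\mathbb P(|X-E|\le e^{-10S})\le CS\rho^j,$$
*where $\rho\in[1/e,1)$ is an absolute constant.*

*Proof.* We may assume that $S$ is large. The group $SL_2(\mathbb R)$ acts unitarily on $L^2(\mathbb R^2)$ by $\mathcal U(T)\varphi=\varphi\circ T^{-1}$. We first show that
$$\|\mathbb E\,\mathcal U(T_j(E))\|\le\rho^j.\tag{8}$$
The operators $\mathcal U(M_i)$ are fixed and unitary, so it suffices to treat one switch. For any unitary $\mathcal U$,
$$\|(1-p+p\,\mathcal U)\varphi\|^2=\|\varphi\|^2-p(1-p)\|\mathcal U\varphi-\varphi\|^2.$$
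Suppose the averaged operator of one switch had norm arbitrarily close to one. Then some unit vector $\varphi$ would be almost invariant under both $U(1/E)$ and its transpose. The probability measure $P=|\varphi|^2dx$ would be almost invariant, in total variation, under $U(\pm8/E)$ and their transposes.

Since $8/|E|>2$, the matrices $U(\pm8/E)$ send the cone $\Omega=\{|x_2|>|x_1|\}$ to two disjoint subsets of $\Omega^c$. Their transposes do the same with the two cones exchanged. Hence $2P(\Omega)\le P(\Omega^c)+o(1)$ and $2P(\Omega^c)\le P(\Omega)+o(1)$. Adding these gives a contradiction, uniformly in $E$ and $p$. This proves (8).

Next, let $T=T_j(E)$ and let $\hat a,\hat b$ be fixed real unit vectors. We claim that
$$\mathbb P(|\hat a\cdot T\hat b|\le e^{-3S})\le CS\rho^j.\tag{9}$$
Put $\tau=e^{-2S}$ and $\mathcal D=\{s\hat b+s'\hat b^\perp:1\le s\le2,\ |s'|\le\tau\}$. Suppose that the event in (9) occurs with $h\le|T\hat b|\le2h$, where $e^{-S}\le h\le e^S$. Every point of $T\mathcal D$ has component at most $4h+\tau e^S\le5h$ along $T\hat b$. Since $\det T=1$, its perpendicular component is at most $\tau/h$. Thus $T\mathcal D$ lies in the deterministic rectangle
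$$\mathcal D'=\{x:|x\cdot\hat a|\le6\tau/h,\ |x\cdot\hat a^\perp|\le6h\}.$$
The two rectangles have areas $2\tau$ and $144\tau$. Testing (8) on their indicator functions bounds the probability of this case by $9\rho^j$. Summing over the $O(S)$ dyadic values of $h$ proves (9).

Finally, take $\eta=e^{-10S}$ and $z=E+i\eta$. The equation beyond bond $j$ forces $\Psi_j$ to be proportional to $(1,g_{\rm far})$. Here $g_{\rm far}$ is the Green function at $y_j$ of that part of the cluster, without the leaf on $y_j$. Let $b$ be the corresponding complex unit vector, which is fixed by the conditioning, and put $\Phi=T_j(z)b$.

Write the Green function of $W$ at $v$ as $A_1/A_2$, with coprime real polynomials, and set $a=(A_2,-A_1)$. Then $c\le|a|\le C$ on $I'$. The Green function $G$ of the whole cluster satisfies
$$G_{vv}=\frac{A_1\Phi_1}{a\cdot\Phi},\qquad G_{v'v'}=\frac{A_2\Phi_2}{a\cdot\Phi}.$$
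By Cauchy's estimate, $a(z)\cdot\Phi$ differs from $a(E)\cdot Tb$ by at most $Ce^{-8S}$. If $|a(E)\cdot Tb|>e^{-4S}$, it follows that
$$\mu([E-\eta,E+\eta])\le\eta\,(|G_{vv}|+|G_{v'v'}|)\le Ce^{-5S}\le C\rho^j.$$
Otherwise the event in (9) occurs, with $\hat a$ along $a(E)$ and $\hat b$ along the longer of $\operatorname{Re}b$ and $\operatorname{Im}b$. ∎

We draw three consequences, all conditional on $\mathcal A$.

First, consider the switches of the probe. For $j\le k$, the graphs $\Gamma_j$ are short paths, so $\Delta_j=1$ and $S=Cj$ is admissible. Choose $j$ proportional to $\ln(1/\delta)$. Lemma 2 then gives a constant $\gamma>0$ such that
$$\mathbb P(X\in I',\ |X-\zeta|\le\delta)\le C\delta^\gamma\qquad(\delta\ge e^{-k}).\tag{10}$$
This holds for every complex $\zeta$, conditionally on everything except the optional sites of the probe. From now on we take $k\ge(3/\gamma)\ln n$.

Second, call $X$ *regular* if it lies in $I'$ at distance at least $n^{-2/\gamma}$ from the roots of all the $\Delta_j$. There are at most $Cn$ such roots, and they do not depend on the selected optional sites. By (5) and (10), $X$ is regular with probability at least $c$.

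At a regular energy, (7) makes $S=Cn\ln n$ admissible with $j=k+K$. Choose $C_1$ so that $\rho^K\le L^{-5}$. Applying Lemma 2 at any regular point of an interval $J$ gives
$$\mathbb P(X\text{ regular},\ X\in J)\le L^{-4}\quad\text{if }|J|\le\eta_0:=e^{-Cn\ln n}.\tag{11}$$
This holds conditionally on everything except the optional sites of the $k+K$ selected switches.

Third, call $X$ *isolated* if it is a simple level of the Hamiltonian restricted to the cell, with no other level of the cell within $e^{-C_2k}$. For a suitable constant $C_2$, and conditionally on any configuration outside the core,
$$\mathbb P(X\in I',\ X\text{ not isolated})\le Cn^2e^{-\gamma k}.\tag{12}$$
The argument is of the type used for one-dimensional level separation [14].

Let $F$ be the set of occupied sites of the cell outside $\Pi$. The operators $H_F$ and $H_{W\setminus v}$ have at most $Cn^2$ levels, none of which depends on the optional sites of the probe. By (10), we may assume that $X$ is at distance at least $e^{-k}$ from all of them.

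For $|z-X|\le e^{-k}/2$, there is a unique $\psi_z$ that equals $1$ at the last site of the line in $\Pi$ and solves the eigenvalue equation everywhere in the cell except at $v$. It is obtained from the resolvent on $F$, the recursion along the line, and the resolvent on $W\setminus v$. Hence it is analytic in $z$, with $1\le\|\psi_z\|\le e^{Ck}$.

Every eigenvector of the cell with eigenvalue $\lambda$ in this disc is a multiple of $\psi_\lambda$, so these levels are simple. For two distinct levels, orthogonality gives $\|\psi_\lambda-\psi_{\lambda'}\|\ge\sqrt2$. Cauchy's estimate then keeps any other level at distance at least $e^{-Ck}$ from $X$. This proves (12).

*Proof of the lower bound in (1).* Take $k=\lceil(3/\gamma)\ln n\rceil$. Let $R$ be the smaller of $\xi$ and a power of $\ln L$ for which $\kappa(R)\ge\ln L$. By (P3), $m\le C(1+t\ln L)$.

Given $\mathcal A$, the marked level is regular and isolated with probability at least $c$. The other clusters of $\Lambda$ have at most $V$ levels, which do not depend on the selected optional sites. By (11), a regular $X$ equals one of them with probability at most $L^{-2}$. Each cell therefore supplies a simple level of $H$ in $I$ with probability at least $c\,\mathbb P(\mathcal A)$, and different cells supply different levels. By (4),
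$$f\ge cn^{-3}e^{-C(m+k)}\ge L^{-Ct}(\ln L)^{-C}.\qquad∎$$

Simple levels alone do not bound $\langle r\rangle$ from below, since neighboring gaps could have very different sizes. The following pigeonhole argument deals with this.

**Lemma 3.** *Let $2^D+1$ points of $[-4,4]$ have consecutive gaps larger than $8\cdot2^{-D^2}$. Then some three of them, not necessarily consecutive, have gap ratio at least $4^{-D}$.*

*Proof.* Sort the gaps into the $D$ classes $(8\cdot2^{-D(i+1)},8\cdot2^{-Di}]$, where $0\le i<D$. Some two gaps of the same class have only gaps of shorter classes between them. Otherwise the longest class present would occur only once, and induction on its two sides would allow at most $2^D-1$ gaps.

Take the two ends of the first of these gaps and the right end of the second. If their class is $(2^{-D}\ell,\ell]$, both resulting distances lie in $(2^{-D}\ell,2^D\ell]$. ∎

*Proof of the lower bound in (2).* Take $R=\min(\xi,\lfloor(\ln L)^{1/10}\rfloor)$ and $D=\lceil n^{2/3}\rceil$. By (P2) and (P3),
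$$m\le Ct\ln L+C(\ln L)^{1-c},\qquad n\le C(\ln L)^{6/5},\qquad D\le C(\ln L)^{4/5}.$$
Let $k$ be a large enough constant multiple of $D$ that the right side of (12) is at most $2^{-4D}$. For large $L$ we then have $k\le n$, $e^{-C_2k}>8/V$ and $\eta_0\ge8\cdot2^{-D^2}$.

Let $Q$ be the law of $X$ given $\mathcal A$, restricted to the event that $X$ is regular. It has mass $|Q|\ge c$ and is determined by the core alone. Put $B=2(2^D+1)$. Cut $Q$ into $8VB$ consecutive *slices* of equal mass
$$\chi=\frac{|Q|}{8VB},$$
splitting atoms by auxiliary randomness where necessary. Since $\chi>L^{-4}$, (11) shows that each slice spans an interval longer than $\eta_0$. Group the slices into $8V$ *blocks* of $B$ consecutive slices.

Draw one point independently from every second slice of a block. Lemma 3 applies to every such sample. Summing over triples of slices gives the following statement. Three independent marked levels lie in this block, in increasing order and with gap ratio at least $4^{-D}$, with probability at least $\chi^3$.

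Now fix an ordered triple of distinct cells. Condition on $\mathcal A\cap\mathcal O$ in each of them and on the entire configuration outside their cores. The three marks remain independent, with the same laws. Let $H'$ be the Hamiltonian obtained by emptying the three cores; it is fixed by the conditioning.

Call a block *free* if the closed interval that it spans has length at most $8/V$ and contains no level of $H'$. At most $V$ blocks are too long. Each level of $H'$ lies in at most two of the intervals. Hence at least $5V$ blocks are free.

Consider the event that the three marks are isolated, lie in increasing order in one free block, and have gap ratio at least $4^{-D}$. By (12), its probability is at least
$$5V\chi^3-3\cdot2^{-4D}(B\chi)^2\ge4V\chi^3.$$

On this event, the marks are consecutive simple levels of $H$. Indeed, a cluster that meets one of the three cores is confined to that cell by its vacant circuit. By isolation, each cell has only its marked level in the block's interval. Every other cluster is a cluster of $H'$ and has no level there.

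The middle mark thus has $r_\alpha\ge4^{-D}$. Different ordered triples of cells give different $\alpha$, since a simple level belongs to only one cluster. Therefore
$$N_I\langle r\rangle\ge4^{-D}N_c(N_c-1)(N_c-2)\,[\mathbb P(\mathcal A)\mathbb P(\mathcal O)]^3\cdot4V\chi^3.$$
Using $N_c\chi\ge cn^{-2}2^{-D}$ and (4), we obtain $\langle r\rangle\ge e^{-C(m+D)}$. This is (2), after decreasing $c$. ∎

***Conclusions.—*** The level statistics of the two-dimensional QPM changes at the classical threshold, in every energy window. Power-law decay for $p<p_c$ gives way to slower decay at $p_c$, across a length that diverges at least as fast as $e^{1/t}$. The lower bound comes from the red bonds. A cluster of linear size $\xi$ has about $1/t$ of them, and each reduces the chance of a level coincidence by a fixed factor.

Two qualitative conclusions of Ref. [4] therefore hold in a precise form. There is an essential singularity at $p_c$. It also distinguishes the QPM from the Anderson model with a site-energy density, whose finite-volume levels are almost surely simple. The BKT law itself fails on the subcritical side: the length in the level statistics diverges faster, while the participation entropy converges at polynomial sizes.

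Some questions remain open. With the expected classical exponent $\nu=4/3$, Eq. (3) places the exponent of $\ln L_*$ between $1$ and $8/3$, and we have not determined it. We conjecture that the upper bound in (1) is sharp, which would give $91/36$. Above $p_c$ we show that $\langle r\rangle$ and the mean fractal dimension are asymptotically at most $C\theta(p)$. We do not decide whether states on the infinite cluster are multifractal, or whether there is a second threshold $p_q<1$.
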